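\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\OG}{\mathrm{OG}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\esh}{\mathrm{esh}}
\newcommand{\dv}{\mathbf{dim}\,}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}

\title{Complex components of Schubert curves in the orthogonal Grassmannian}
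\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gillespie, Levinson and Purbhoo computed the real locus and the holomorphic Euler characteristic of a Schubert curve in the orthogonal Grassmannian. We compute the number of connected components of the complex curve, and the degree and arithmetic genus of each one. The number of components is a ratio of two shifted Littlewood--Richardson coefficients, found by a Horn-type recursion. The same formula holds for Schubert intersections of every positive dimension.

We also settle two of their conjectures. We construct smooth connected Schubert curves of unbounded genus, and we show that their switching algorithm takes exactly as many steps as promotion of the rectified tableau.
\end{abstract}

\section{Introduction}

Let $W$ be the space of complex polynomials in $z$ of degree at most $2n$, with its $\mathrm{SL}_2$-invariant symmetric bilinear form. The \emph{orthogonal Grassmannian} $\OG=\OG(n,W)$ parametrizes the $n$-dimensional isotropic subspaces of $W$. Filtering $W$ by order of vanishing at $t\in\PP^1$ gives an orthogonal flag, the \emph{osculating flag}. A strict partition $\lambda$ with parts at most $n$ then determines a Schubert variety $\Omega_\lambda(t)\subset\OG$ of codimension $|\lambda|$. For distinct $t_1,\dots,t_r\in\mathbb{RP}^1$, put
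\[
S(\lambda_\bullet)=\Omega_{\lambda^{(1)}}(t_1)\cap\dots\cap\Omega_{\lambda^{(r)}}(t_r),
\qquad
\rho=\rho(\lambda_\bullet)=\tbinom{n+1}{2}-\textstyle\sum_i|\lambda^{(i)}| .
\]
The degree of this intersection is the generalized shifted Littlewood--Richardson coefficient
\[
d(\lambda_\bullet)=\int_{\OG}[\Omega_{\lambda^{(1)}}]\cdots[\Omega_{\lambda^{(r)}}]\cdot[\Omega_{(1)}]^{\rho}.
\]
When $\rho=1$, it is called a \newword{type B Schubert curve}.

These curves were studied by Gillespie, Levinson and Purbhoo \cite{GLP}, following work on the ordinary Grassmannian \cite{Lev,GL}. Their main geometric theorem \cite[Theorem 1.1]{GLP} presents $S(\mathbb R)$ as a smooth covering of $\mathbb{RP}^1$. Its monodromy $\omega$ is composed of jeu de taquin and an operation $\esh$ on shifted tableaux, so the real components are the orbits of $\omega$. They also compute $\esh$ by a local switching algorithm, and match its non-adjacent steps two-to-one with a set $\mathrm K(\gamma^c/\alpha;\beta)$ of genomic tableaux \cite[Theorem 1.3]{GLP}. For the complex curve $S=S(\alpha,\beta,\gamma)$ they obtain
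\begin{equation}\label{eq:old}
d(\alpha,\beta,\gamma)-|\mathrm K(\gamma^c/\alpha;\beta)|=\chi(\mathcal O_S)\le h^0(\mathcal O_S)\le\#\{\text{orbits of }\omega\}
\end{equation}
\cite[Lemmas 6.7 and 6.8]{GLP}. This determines the number of complex components only when the two bounds agree, for instance when $\omega$ is the identity.

Brown and Moran \cite{BM} have since extended the local algorithms from a single box to an arbitrary tableau. On the geometric side, Debarre \cite{Deb} and Perrin \cite{Per} give sufficient conditions for preimages of Schubert varieties to be connected or irreducible. These results do not count the components of a disconnected curve. Our goal is to replace the inequalities in \eqref{eq:old} by an exact formula.

\subsection{Main results}

We encode $\lambda$ by the sequence $x(\lambda)=(x_1>\dots>x_n)$ consisting of the parts of $\lambda$ and the negatives of the other elements of $[n]=\{1,\dots,n\}$. We write $x^{(i)}=x(\lambda^{(i)})$. For $I=\{p_1<\dots<p_k\}\subset[n]$, let $\sigma_I\in H^*(\Gr(k,\mathbb C^n))$ be the class of $\{L:\dim L\cap\mathbb C^{p_j}\ge j\text{ for all }j\}$.

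\begin{definition}
A tuple $I=(I_1,\dots,I_r)$ of $k$-element subsets of $[n]$ is \newword{feasible} if $\sigma_{I_1}\cdots\sigma_{I_r}\ne0$. It is \newword{tight} for $\lambda_\bullet$ if it is feasible, $0<k<n$, and
\[
\sum_{i=1}^r\sum_{p\in I_i}\big(x^{(i)}_p+p\big)=k(n+1).
\]
To \newword{delete} $I$, remove from each $x^{(i)}$ the entries indexed by $I_i$. Then renumber the absolute values of the remaining entries as $1,\dots,n-k$, keeping their order and their signs. The result encodes a tuple $\lambda_\bullet\setminus I$ of strict partitions for $\OG(n-k,\mathbb C^{2(n-k)+1})$.
\end{definition}

\begin{thm}\label{thm:main}
Suppose that $\rho(\lambda_\bullet)\ge1$ and $d(\lambda_\bullet)>0$.
\begin{enumerate}
\item[(i)] If $\lambda_\bullet$ has no tight tuple, then $S(\lambda_\bullet)$ is connected.
\item[(ii)] In general, delete tight tuples one after another, with any choices, until a tuple $\lambda^\flat_\bullet$ with no tight tuple is reached. Then $S(\lambda_\bullet)$ has exactly
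\[
h=d(\lambda_\bullet)\big/d(\lambda^\flat_\bullet)
\]
connected components, and each has the same Hilbert polynomial as $S(\lambda^\flat_\bullet)$.
\end{enumerate}
For general orthogonal flags in place of osculating flags, $h$ is the number of irreducible components.
\end{thm}

\begin{example}
Let $n=4$ and $\lambda_\bullet=((3),(3),(3))$. Each $x^{(i)}$ is $(3,-1,-2,-4)$, so the numbers $x_p+p$ are $4,1,1,0$. The set $\{1,3,4\}$ indexes the hyperplane class of $\Gr(3,\mathbb C^4)$, and three copies of it form a tight tuple. Deleting it leaves three empty partitions on $\OG(1,\mathbb C^3)=\PP^1$. Since $d(\lambda_\bullet)=2$, the curve is a pair of disjoint lines, in agreement with \cite[Proposition 6.10]{GLP}.
\end{example}

For curves, the theorem computes $h^0(\mathcal O_S)$ and $h^1(\mathcal O_S)$ separately. It also constrains the real monodromy.

\begin{corollary}\label{cor:curves}
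Let $S=S(\alpha,\beta,\gamma)$ be a Schubert curve of degree $d>0$, and let $\kappa=|\mathrm K(\gamma^c/\alpha;\beta)|$. Each of the $h$ components of $S$ has degree $d/h$ and arithmetic genus $1+(\kappa-d)/h$. If $\kappa<d$, then $S$ is a disjoint union of $d-\kappa$ smooth rational curves, and $\omega$ has exactly $d-\kappa$ orbits, all of the same length.
\end{corollary}

The case $\kappa=0$ is contained in \cite[Theorem 6.9]{GLP}. Next, it was conjectured that the arithmetic genus of type B Schubert curves is unbounded \cite[Conjecture 7.2]{GLP}, as it is in type A \cite{GL}. This holds even among smooth curves with $r=3$.

\begin{thm}\label{thm:genus}
Let $m\ge2$, $n=2m$ and $\alpha=(2m-1,\dots,3,1)$. Then $S(\alpha,(m-1),\alpha)$ is a smooth connected curve of genus $2^{m-2}(m-3)+1$.
\end{thm}

Our last result counts the steps of the switching algorithm on each individual tableau. The type A analog follows from \cite{GL}.

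\begin{thm}\label{thm:length}
Let $T$ be a shifted Littlewood--Richardson tableau of content $\beta$. Suppose that the switching algorithm for $\esh(\boxtimes,T)$ leaves Phase 1 at index $s$. Then it makes exactly $2s+\beta_s-2$ switches. This is the number of slides in the promotion of the rectified tableau.
\end{thm}

The equality with the promotion length is \cite[Conjecture 7.3]{GLP}. The expression $2s+\beta_s-1$ printed there counts the squares of the promotion path and is too large by one. For instance, \cite[Example 5.6]{GLP} has $s=2$, $\beta_2=7$ and nine switches.

The proof of Theorem \ref{thm:main} draws on several known ideas. Horn inequalities are derived from tangent spaces in \cite{Bel,PS}, and isotropic and ordinary Grassmannians are compared in \cite{BK}. In dimension zero and type A, a Horn equality factors the Littlewood--Richardson coefficient \cite{KTT,DW}. We view flags as quiver representations as in \cite{CBG,DW}, and our dimension counts are modeled on Schofield's \cite{Sch}. Sottile and White \cite{SW} stratify pairs of solutions by their intersection in order to study Galois groups; we use such a stratification in positive dimension.

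\subsection{Outline}

Section \ref{sec:background} fixes notation and reduces Theorem \ref{thm:main} to the case of general flags. Section \ref{sec:components} proves that theorem and Corollary \ref{cor:curves}. Theorems \ref{thm:genus} and \ref{thm:length} are proved in Sections \ref{sec:genus} and \ref{sec:length}, which do not depend on Section \ref{sec:components}. Section \ref{sec:questions} records what is left open.

\section{Notation and background}\label{sec:background}

We use standard facts about Schubert varieties from \cite{Bri}. They are normal and Cohen--Macaulay. A nonempty intersection of a Schubert variety with an opposite one (a Richardson variety) is irreducible of the expected dimension.

\subsection{Weights}

The \newword{weights} of a subspace $U\subset W$ with respect to an orthogonal flag $\cF$ are
\[
\wt(U)=\{n+1-a: U\cap\cF_a\ne U\cap\cF_{a-1}\}\subset\{-n,\dots,n\}.
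\]
The weights of $U^\perp$ form the complement of $-\wt(U)$. For $U'\subset U$ we set $\wt(U/U')=\wt(U)\setminus\wt(U')$. The Schubert cell $\Omega^\circ_\lambda(\cF)$ consists of those $V\in\OG$ whose weights are $x(\lambda)$.

Fix a chain of isotropic subspaces. By the Bruhat decomposition, the flags giving prescribed weights to its members form a single orbit of its stabilizer, a connected subgroup of $\mathrm{SO}(W)$.

Now let $L$ be isotropic. Each $\cF$ induces an orthogonal flag $\cF'$ on $L^\perp/L$. We will use two properties of this construction.
\begin{itemize}
\item[(W1)] On the flags giving $L$ prescribed weights, $\cF\mapsto\cF'$ is a homogeneous fiber bundle over the flag variety of $L^\perp/L$. Its fibers are orbits of connected groups, so they are irreducible.
\item[(W2)] For $L\subset V\in\OG$, the weights of $V/L$ with respect to $\cF'$ are obtained from $\wt(V)\setminus\wt(L)$ by renumbering absolute values.
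\end{itemize}

\subsection{Flags as quiver representations}

Let $\cB$ be the variety of $r$-tuples $\cF=(\cF^{(1)},\dots,\cF^{(r)})$ of orthogonal flags. We write $\wt_i$ for weights with respect to $\cF^{(i)}$. The inclusions $\cF^{(i)}_1\to\dots\to\cF^{(i)}_{2n}\to W$ make $W$ a representation of a star-shaped quiver with $r$ arms. We identify a subspace $U\subset W$ with the subrepresentation formed by $U$ and the spaces $U\cap\cF^{(i)}_a$. Not every subrepresentation has this form. In particular, sums of subrepresentations are always taken vertex by vertex.

We write $\Hom$ and $\Ext=\Ext^1$ for quiver representations, $\dv X$ for the dimension vector, and $\eu XY=\dim\Hom(X,Y)-\dim\Ext(X,Y)$. The following facts are standard \cite{Sch,GeL,DW}.
\begin{itemize}
\item[(Q1)] The number $\eu XY$ is a bilinear function of $\dv X$ and $\dv Y$. The dimensions of $\Hom$ and $\Ext$ are upper semicontinuous in families.
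\item[(Q2)] If $\Ext(X,Y)=0$, then $\Ext(X',Y')=0$ for all subrepresentations $X'$ of $X$ and quotients $Y'$ of $Y$.
\item[(Q3)] For any $J$, the category ${}^\perp J=\{X:\Hom(X,J)=\Ext(X,J)=0\}$ is closed under kernels, cokernels and extensions. It is thus an abelian category whose objects have finite length.
\item[(Q4)] Call $X$ \newword{rigid} if $\Ext(X,X)=0$. A rigid representation is determined up to isomorphism by its dimension vector.
\end{itemize}

Suppose that $X$ and $Y$ are both of the form $U/U'$ for subspaces $U'\subset U\subset W$. A morphism $X\to Y$ is then a linear map respecting the $r$ filtrations, and
\begin{equation}\label{eq:euler}
\eu XY=\dim X\cdot\dim Y-\sum_{i=1}^r\#\{(x,y)\in\wt_i(X)\times\wt_i(Y):x>y\}.
\end{equation}
The $i$-th term of the sum counts the linear conditions imposed by the $i$-th filtration. So $\Ext(X,Y)=0$ exactly when all these conditions are independent.

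If $V$ has weights $x(\lambda)$, then $W/V$ has $x_p+p$ weights below $x_p$. The numbers $x_p+p$ form the doubled partition $\tilde\lambda$, of size $2|\lambda|$, which indexes the Schubert cell of $V$ in $\Gr(n,W)$. Hence, for $V\in\bigcap_i\Omega^\circ_{\lambda^{(i)}}(\cF^{(i)})$,
\begin{equation}\label{eq:double}
\eu V{W/V}=2\rho .
\end{equation}
Moreover, $\Ext(V,W/V)=0$ if and only if these $r$ cells of $\Gr(n,W)$ meet transversally at $V$.

\subsection{From osculating flags to general flags}

From now through Section \ref{sec:components}, assume that $\rho\ge1$ and $d(\lambda_\bullet)>0$. Let
\[
Z=\{(\cF,V)\in\cB\times\OG: V\in\Omega^\circ_{\lambda^{(i)}}(\cF^{(i)})\text{ for all }i\},
\]
and define $\overline Z$ in the same way with closed Schubert varieties. Then $\overline Z$ is a homogeneous bundle over $\OG$ whose fiber is a product of Schubert varieties. So it is irreducible, normal and Cohen--Macaulay of dimension $\dim\cB+\rho$, and $Z$ is open and dense in it. We denote fibers over $\cB$ by $Z_\cF$ and $\overline Z_\cF$.

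The map $\overline Z\to\cB$ is flat over the locus where its fibers have dimension $\rho$. Let $\cU\subset\cB$ be the open set where the fibers have dimension $\rho$ and are reduced.

We use the theorem of Mukhin, Tarasov and Varchenko \cite{MTV} and its analog for $\OG$ \cite{Pur}. In either space, consider Schubert varieties osculating at distinct real points. If their codimensions sum to the dimension of the space, their intersection is finite and reduced. If the sum is larger, their intersection is empty. (See \cite[Section 3]{GLP}.)

\begin{lemma}\label{lem:osc}
Tuples of flags osculating at distinct real points lie in $\cU$. For general $(\cF,V)\in Z$, we have $\Ext(V,W/V)=0$.
\end{lemma}

\begin{proof}
Intersect $S(\lambda_\bullet)$ with $\rho$ divisors $\Omega_{(1)}(t)$ at new real points. The result is finite and reduced. The divisors are ample, so every irreducible component of $S(\lambda_\bullet)$ meets this finite set. Each component therefore has dimension $\rho$ and contains a smooth point of $S(\lambda_\bullet)$. Being Cohen--Macaulay, $S(\lambda_\bullet)$ is reduced.

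A point $V$ of the finite set also solves the Schubert problem in $\Gr(n,W)$ given by the $\tilde\lambda^{(i)}$ and $\rho$ copies of $(2)$. These have total size $n(n+1)$. So $V$ lies in the open cells, and the cells are transverse there. This gives one point of $Z$ at which $\Ext(V,W/V)=0$, and (Q1) finishes the proof.
\end{proof}

\begin{proposition}\label{prop:stein}
All connected components of all fibers $\overline Z_\cF$, $\cF\in\cU$, have the same Hilbert polynomial. Their number does not depend on $\cF$. For general $\cF$ they are irreducible.
\end{proposition}

\begin{proof}
The map $\overline Z|_\cU\to\cU$ is proper and flat with reduced fibers. In its Stein factorization $\overline Z|_\cU\to\widetilde\cU\to\cU$, the second map is therefore finite and \'etale \cite[7.8.10]{EGA}. So the first map is flat. Its fibers are the components in question, and $\widetilde\cU$ is irreducible because $\overline Z$ is. This proves the first two claims. The last holds because a general fiber of a map from a normal complex variety is normal.
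\end{proof}

Here Hilbert polynomials are taken with respect to the ample generator $[\Omega_{(1)}]$ of the Picard group. For $L$ isotropic of dimension $k<n$, this generator restricts to the ample generator on $\OG(n-k,L^\perp/L)\subset\OG$.

\section{Counting the components}\label{sec:components}

We first show that deleting a tight tuple does not change the components. When there is no tight tuple, we then show that $V_1\cap V_2$ has the same weights for general points $V_1,V_2$ of any two components, and that this forces the components to coincide.

\subsection{Deleting a tight tuple}

Let $(\cF,V)\in Z$. A $k$-dimensional subspace $L\subset V$ has \newword{position} $I$ if $\wt_i(L)=\{x^{(i)}_p:p\in I_i\}$ for all $i$. Let $Z_I$ be the variety of such triples $(\cF,L,V)$. It is a homogeneous bundle over the variety of pairs $L\subset V$, with fiber a product of orbits. So it is irreducible, and \eqref{eq:euler} gives
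\begin{equation}\label{eq:dimZI}
\dim Z_I=\dim\cB+\rho+\eu L{V/L}.
\end{equation}

The stabilizer of $V$ surjects onto $\mathrm{GL}(V)$, so a general point of $Z$ induces general flags on $V$. By Kleiman transversality, $Z_I$ dominates $Z$ if and only if $I$ is feasible. Also by \eqref{eq:euler}, the equation defining a tight tuple says that $\eu L{W/V}=0$.

Put $\rho'=\rho(\lambda_\bullet\setminus I)$. By (W2) and \eqref{eq:double}, we have $2\rho'=\eu{V/L}{L^\perp/V}$. Expanding $\eu V{W/V}$ bilinearly gives
\[
2\rho=\eu L{W/V}+2\rho'+\eu{V/L}{W/L^\perp}.
\]
The weights of $W/L^\perp$ and $L^\perp/V^\perp$ are the negatives of those of $L$ and $V/L$ respectively. So the last term equals $\eu L{L^\perp/V^\perp}$, and
\begin{equation}\label{eq:key}
2(\rho-\rho')=\eu L{W/V}+\eu L{L^\perp/V^\perp}.
\end{equation}

\begin{proposition}\label{prop:delete}
Let $I$ be tight. Then $\rho'=\rho$ and $d(\lambda_\bullet\setminus I)>0$. The connected components of $S(\lambda_\bullet)$ and of $S(\lambda_\bullet\setminus I)$ have the same Hilbert polynomial.
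\end{proposition}

\begin{proof}
Let $(\cF,L,V)$ be a general point of $Z_I$. Then $(\cF,V)$ is general in $Z$. By Lemma \ref{lem:osc} and (Q2),
\[
\Ext(L,W/V)=\Ext(L,W/L^\perp)=0 .
\]

We first show that $\rho'\ge\rho$. Linear maps $L\to W/L^\perp$ are bilinear forms on $L$. The $i$-th filtration requires a form to vanish on pairs of vectors whose weights have positive sum. This requirement is preserved by transposition. On symmetric forms it consists of
\[
c_i=\#\{(x,y)\in\wt_i(L)^2: x\ge y,\ x+y>0\}
\]
conditions. The conditions from the $r$ filtrations are independent on all forms, hence also on symmetric forms. So $\sum c_i\le\binom{k+1}2$. The weights of $W/V$ are those of $L^\perp/V^\perp$, the negatives of those of $L$, and $0$. Therefore
\[
0=\eu L{W/V}=\eu L{L^\perp/V^\perp}+k(k+1)-2\textstyle\sum_i c_i\ \ge\ \eu L{L^\perp/V^\perp}.
\]
By \eqref{eq:key}, we have $\rho'\ge\rho$.

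Next, tightness gives $\Hom(L,W/V)=0$. By (Q1), $\Hom(L,W/V')=0$ for all $V'$ near $V$ in $Z_\cF$. In particular the natural map $L\to W/V'$ is zero, so $L\subset V'$.

Let $Z'\to\cB'$ be the analog of $Z\to\cB$ for $\lambda_\bullet\setminus I$. By (W2), the map $V'\mapsto V'/L$ identifies $Z_\cF$ near $V$ with $Z'_{\cF'}$ near $V/L$. By (W1), every point of $Z'$ arises from $Z_I$, up to isometry. So $(\cF',V/L)$ is a general point of $Z'$.

The general nonempty fiber of $Z'\to\cB'$ thus has dimension $\rho$. Since $\dim Z'=\dim\cB'+\rho'$ and $\rho'\ge\rho$, this map is dominant and $\rho'=\rho$. Hence $d(\lambda_\bullet\setminus I)>0$, and $\cF'$ is general in $\cB'$. The irreducible component of $\overline Z_\cF$ through $V$ is an irreducible component of $\overline{Z'}_{\cF'}$. Now apply Proposition \ref{prop:stein} to both problems.
\end{proof}

\subsection{Pairs of solutions}

For $0\le k\le n$ and a tuple $I$ of $k$-element subsets of $[n]$, define
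\[
\Sigma_I=\{(\cF,V_1,V_2): V_1,V_2\in Z_\cF\text{ and }V_1\cap V_2\text{ has position }I\}.
\]

\begin{lemma}\label{lem:strata}
If $\Sigma_I$ is nonempty, it is irreducible of dimension $\dim Z_I+\rho'$.
\end{lemma}

\begin{proof}
The group $\mathrm{SO}(W)$ is transitive on pairs $(V_1,V_2)$ with $\dim V_1\cap V_2=k$. Fix such a pair, let $L=V_1\cap V_2$, and write $\mu_\bullet=\lambda_\bullet\setminus I$. By (W2), the conditions on $\cF^{(i)}$ are that $L$ has the prescribed weights, and that the induced flag on $L^\perp/L$ lies in $O_1\cap O_2$. Here $O_j$ is the set of flags giving $V_j/L$ the weights $x(\mu^{(i)})$.

Each $O_j$ is an orbit of the stabilizer of $V_j/L$, of codimension $|\mu^{(i)}|$. These two stabilizers are opposite parabolic subgroups. So $O_1\cap O_2$ is open in a Richardson variety, and it is irreducible of codimension $2|\mu^{(i)}|$. With (W1), this shows that $\Sigma_I$ is irreducible.

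Compared with a point of $Z_I$, the choice of $V_2$ adds $\binom{n-k+1}2$ parameters, and the flags satisfy $\sum_i|\mu^{(i)}|$ further conditions. The difference is $\rho'$.
\end{proof}

Let $\cF$ be general, and let $C_1,C_2$ be irreducible components of $Z_\cF$, possibly equal. Write $I(C_1,C_2)$ for the position of $V_1\cap V_2$ at a general point $(V_1,V_2)\in C_1\times C_2$.

\begin{proposition}\label{prop:orth}
For such a point, let $L=V_1\cap V_2$ and $J=W/(V_1+V_2)$. Then $\Hom(L,J)=0$.
\end{proposition}

\begin{proof}
Let $I=I(C_1,C_2)$. The fiber of $\Sigma_I$ over the general point $\cF$ has dimension $2\rho$, so $\dim\Sigma_I=\dim\cB+2\rho$. By Lemma \ref{lem:strata} and \eqref{eq:dimZI}, this says that $\rho-\rho'=\eu L{V_1/L}$. Since $V_1$ and $V_2$ have the same weights, \eqref{eq:key} becomes
\begin{equation}\label{eq:brackets}
\Big(\eu L{W/V_1}-\eu L{V_2/L}\Big)+\Big(\eu L{L^\perp/V_2^\perp}-\eu L{V_1/L}\Big)=0 .
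\end{equation}

There is an exact sequence $0\to V_2/L\to W/V_1\to J\to0$, so the first bracket is $\eu LJ$. By Lemma \ref{lem:osc} and (Q2), $\Ext(L,J)=0$. The first bracket therefore equals $\dim\Hom(L,J)$.

Every isotropic vector of $V_2^\perp$ lies in $V_2$. So the natural map $V_1/L\to L^\perp/V_2^\perp$ is a linear bijection, and it respects the filtrations. For each $i$ and $x$, its target thus has at most as many weights below $x$ as its source. By \eqref{eq:euler}, the second bracket is nonnegative. Both brackets in \eqref{eq:brackets} must then vanish.
\end{proof}

\subsection{A subrepresentation common to all components}

\begin{definition}
Let $\cE$ be a set of representations. A subrepresentation $N\subset W$ is an \newword{$\cE$-part} of $W$ if it has a filtration with all quotients in $\cE$, and $\Hom(E,W/N)=0$ for all $E\in\cE$.
\end{definition}

There is at most one $\cE$-part. Indeed, if $N$ and $N'$ are two of them, the natural maps $N\to W/N'$ and $N'\to W/N$ both vanish.

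\begin{lemma}\label{lem:rigid}
Let $X,Y\in{}^\perp J$ with $\Ext(X,Y)=0$. If $E$ is a composition factor of both $X$ and $Y$ in ${}^\perp J$, then $E$ is rigid.
\end{lemma}

\begin{proof}
Work in ${}^\perp J$. Let $U$ be a minimal subobject of $X$ having $E$ as a factor, and let $R$ be a minimal quotient of $Y$ having $E$ as a factor. There are exact sequences
\[
0\to U'\to U\to E\to0,\qquad 0\to E\to R\to R'\to0,
\]
where $E$ is a factor of neither $U'$ nor $R'$. By minimality, $E$ is a factor of every nonzero quotient of $U$. So $\Hom(U',E)=\Hom(U,R')=0$. The long exact sequences now give injections
\[
\Ext(E,E)\hookrightarrow\Ext(U,E)\hookrightarrow\Ext(U,R).
\]
The last group vanishes by (Q2).
\end{proof}

\begin{proposition}\label{prop:part}
Let $V_1,V_2\subset W$ be subrepresentations, $L=V_1\cap V_2$ and $J=W/(V_1+V_2)$. Suppose that $\Hom(L,J)=0$, and that for $j=1,2$:
\begin{enumerate}
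\item[(a)] $\Ext(V_j,W/V_j)=0$;
\item[(b)] $\Hom(X,W/V_j)\ne0$ for every nonzero subrepresentation $X\subset V_j$.
\end{enumerate}
Then for some set $\cE$ of rigid subquotients of $W$, there is an $\cE$-part $N$, and
\begin{equation}\label{eq:cert}
\dv L=\dv(V_1\cap N)+\dv(V_2\cap N)-\dv N .
\end{equation}
\end{proposition}

\begin{proof}
The representations with no nonzero map to $J$ are closed under quotients and extensions. So $W$ has a largest subrepresentation $N$ with $\Hom(N,J)=0$, and
\begin{equation}\label{eq:torsion}
\Hom(X,J)=0\quad\Longrightarrow\quad\Hom(X,W/N)=0 .
\end{equation}
We have $L\subset N$ by hypothesis, and $N\subset V_1+V_2$ because the natural map $N\to J$ is zero.

Let $N_1=V_1\cap(N+V_2)$ and $N_2=V_2\cap(N+V_1)$. By the modular law, $N_1+V_2=N+V_2$. So $N_1/L\cong(N+V_2)/V_2$ is a quotient of $N$. It follows that $\Hom(N_1,J)=0$, and hence $N_1=V_1\cap N$. The same holds for $N_2$. Since $N\subset N_1+V_2$, we obtain
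\[
N_1+N_2=N,\qquad N_1\cap N_2=L .
\]
This proves \eqref{eq:cert}.

By (a) and (Q2), the representations $L,N_1,N_2$ lie in ${}^\perp J$. By (Q3), so do $N=(N_1\oplus N_2)/L$ and $N/N_1$. Let $\cE$ be the set of composition factors of $N$ in ${}^\perp J$. By \eqref{eq:torsion}, $N$ is an $\cE$-part. Each member of $\cE$ is a factor of $N_1$ or of $N_2$. By symmetry, it remains to show that the factors of $N_1$ are rigid.

The quotient $W/(V_1+N)$ is an extension of $J$ by $V_2/N_2$, and $V_2/N_2$ embeds in $W/N$. So no object of ${}^\perp J$ has a nonzero map to $W/(V_1+N)$. From the exact sequence
\[
0\to N/N_1\to W/V_1\to W/(V_1+N)\to0
\]
we get, for all $X\in{}^\perp J$,
\[
\Hom(X,N/N_1)=\Hom(X,W/V_1),\qquad \Ext(X,N/N_1)\subset\Ext(X,W/V_1).
\]
The second relation, with (a) and (Q2), gives $\Ext(N_1,N/N_1)=0$. The first, with (b), shows that every nonzero subobject of $N_1$ in ${}^\perp J$ has a nonzero map to $N/N_1$. Apply this to $N_1$, then to the kernel of the resulting map, and so on. We conclude that every composition factor of $N_1$ is also a factor of $N/N_1$. By Lemma \ref{lem:rigid}, these factors are rigid.
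\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:curves}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (ii) and the final statement follow from (i) and Propositions \ref{prop:stein} and \ref{prop:delete}, by comparing degrees. To prove (i), assume that there is no tight tuple.

Let $\cE$ be a set of rigid representations with dimension vectors at most $\dv W$, and let $\mathbf m\le\dv W$. Consider the set of $(\cF,V)\in Z$ such that $W$ has an $\cE$-part $N$ and $\dv(V\cap N)=\mathbf m$. It is constructible by Chevalley's theorem. By (Q4), there are only finitely many such sets. Since $Z$ is irreducible, we can choose a dense open $Z^*\subset Z$ with the following properties:
\begin{itemize}
\item each of these sets either contains $Z^*$ or is disjoint from it;
\item $\Ext(V,W/V)=0$ on $Z^*$;
\item on $Z^*$, every subspace of $V$ has a feasible position.
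\end{itemize}

Points of $Z^*$ satisfy condition (b) of Proposition \ref{prop:part}. To see this, suppose that $X\subset V$ is nonzero and $\Hom(X,W/V)=0$. Let $L\neq 0$ be the subspace of $V$ at the central vertex of $X$. A morphism to $W/V$ is determined by its value at the central vertex, so $\Hom(L,W/V)=0$. By (Q2), $\eu L{W/V}=0$. Now $L\ne V$ by \eqref{eq:double}, so the position of $L$ is tight. This is a contradiction.

Fix a general $\cF$, so that $Z^*_\cF$ is dense in $Z_\cF$. Let $C_1,C_2,C_1',C_2'$ be any irreducible components of $Z_\cF$. Choose general points $(V_1,V_2)\in C_1\times C_2$ and $(V_1',V_2')\in C_1'\times C_2'$. By Propositions \ref{prop:orth} and \ref{prop:part}, there is an $\cE$-part $N$ satisfying \eqref{eq:cert} for $(V_1,V_2)$. The $\cE$-part is unique, so the choice of $Z^*$ makes $\dv(V\cap N)$ constant for $V\in Z^*_\cF$. Therefore, at every vertex,
\[
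\dv(V_1'\cap V_2')\ \ge\ \dv(V_1'\cap N)+\dv(V_2'\cap N)-\dv N\ =\ \dv(V_1\cap V_2).
\]
Exchanging the two pairs gives equality. So $I=I(C_1,C_2)$ does not depend on $C_1$ and $C_2$.

Finally, let $\widetilde\cU\to\cU$ be the finite \'etale cover from the proof of Proposition \ref{prop:stein}. The diagonal is open and closed in $\widetilde\cU\times_\cU\widetilde\cU$. The variety $\Sigma_I|_\cU$ maps to this fiber product, and it is irreducible by Lemma \ref{lem:strata}. Its image meets the diagonal because $I=I(C_1,C_1)$, so its image lies in the diagonal. Since also $I=I(C_1,C_2)$, any two components $C_1,C_2$ lie in the same connected component of $\overline Z_\cF$. Thus $\overline Z_\cF$ is connected. By Lemma \ref{lem:osc} and Proposition \ref{prop:stein}, so is $S(\lambda_\bullet)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curves}]
The components have a common degree and a common arithmetic genus $g\ge0$. By \eqref{eq:old}, $h(1-g)=d-\kappa$. This proves the first claim. If $\kappa<d$, it forces $g=0$ and $h=d-\kappa$.

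By \cite[Lemma 3.14]{GLP}, the map $S\to\PP^1$ is flat, all points over $\mathbb{RP}^1$ are real, and all real points of $S$ are smooth. So each irreducible component contains a smooth real point, and is therefore defined over $\mathbb R$. If two irreducible components met, they would meet in a pair of conjugate non-real points, giving $g\ge1$.

Each connected component is thus integral of arithmetic genus $0$ and has a real point, so it is $\PP^1_{\mathbb R}$. Its real locus is one circle, covering $\mathbb{RP}^1$ with degree $d/h$. This circle corresponds to an orbit of $\omega$ of length $d/h$.
\end{proof}

\section{Smooth Schubert curves of high genus}\label{sec:genus}

Let $n=2m$ and let $\alpha$ be as in Theorem \ref{thm:genus}. We may take $S=\Omega_\alpha(0)\cap\Omega_{(m-1)}(1)\cap\Omega_\alpha(\infty)$. We will identify $S$ with a complete intersection of quadrics.

\subsection{Equations}

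Put $e_j=z^{n+j}$ for $|j|\le n$. The invariant form pairs $e_j$ only with $e_{-j}$, with value $(-1)^j/\binom{2n}{n+j}$. For $1\le i\le m$, call the span of $e_{\pm(2i-1)}$ and $e_{\pm2i}$ the $i$-th \emph{block}.

In each block, choose a line in the span of $e_{2i-1},e_{2i}$, and take its annihilator in the span of $e_{1-2i},e_{-2i}$. The sum $V$ of these $2m$ lines lies in $\Omega_\alpha(0)\cap\Omega_\alpha(\infty)$. That Richardson variety is irreducible of dimension $m$, so all its points arise in this way. A vector $v$ lies in some such $V$ if and only if its $e_0$-coefficient is zero and its component in each block is isotropic. If all these components are nonzero, then $v$ determines $V$.

The variety $\Omega_{(m-1)}(1)$ consists of the $V$ that contain a nonzero multiple of $(z-1)^{2n-m-1}$. Applying polynomials in $z\frac{d}{dz}$ to $(1-z)^{2n}$ shows that these multiples are the vectors
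\[
v=\sum_j(-1)^j\tbinom{2n}{n+j}f(j)\,e_j,\qquad\deg f\le m+1 .
\]
The $e_0$-coefficient vanishes when $f(j)=j\,u(j)$ with $\deg u\le m$. Define a polynomial $H=\pi(u)$ by $H(j^2)=u(j)u(-j)$. The isotropy conditions then read
\begin{equation}\label{eq:quadrics}
c^2(n+c+1)\,H(c^2)=(c+1)^2(n-c)\,H\big((c+1)^2\big),\qquad c=1,3,\dots,2m-1 .
\end{equation}
Let $\Lambda\subset\PP^m$ be the linear space of solutions $H$, and let $D=\pi^{-1}(\Lambda)$. Here $\pi:\PP^m\to\PP^m$ is the $m$-th symmetric power of the map $j\mapsto j^2$, so it is finite and surjective.

For $V\in S$, the vector $v$ is unique up to scale. Otherwise $V$ would lie in $\Omega_{(m,m-1)}(1)$, and the three codimensions would sum to more than $\dim\OG$. We thus have a surjective morphism $S\to D$. In particular, $\dim\Lambda\le1$.

\subsection{The pencil $\Lambda$}

\begin{lemma}\label{lem:pencil}
The space $\Lambda$ is a pencil without base points. Each member, viewed as a divisor of degree $m$ on $\PP^1$, is of one of two kinds:
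\begin{itemize}
\item its roots are simple, and at most one of them lies in $\{0,\infty\}$; or
\item it has one double root, its other roots are simple, and no root lies in $\{0,\infty\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi_i=2i-\frac12$ and $q(x)=\prod_{i=1}^m(x^2-\xi_i^2)$. Define $H_\tau=H_0+\tau H_\infty$ by
\[
j\,H_\tau(j^2)=\big((j+\tfrac12)^2-\tau\big)\,q(j-\tfrac12)-\big((j-\tfrac12)^2-\tau\big)\,q(j+\tfrac12).
\]
The right side is odd in $j$, so $H_\tau(y)$ is a polynomial. The leading terms of $H_0$ and $H_\infty$ are $(2-2m)y^m$ and $2m\,y^{m-1}$.

For $c=2i-1$, put $a_i=c^2$ and $b_i=(c+1)^2$. Then
\[
H_\tau(a_i)=(\xi_i^2-\tau)\frac{q(\xi_i-1)}{c},\qquad
H_\tau(b_i)=-(\xi_i^2-\tau)\frac{q(\xi_i+1)}{c+1}.
\]
A telescoping product gives
\[
\frac{q(\xi_i-1)}{q(\xi_i+1)}=\prod_{l=1}^m\frac{(2i-2l-1)(2i+2l-2)}{(2i-2l+1)(2i+2l)}=-\frac{(n-c)(c+1)}{c\,(n+c+1)} .
\]
So every $H_\tau$ satisfies \eqref{eq:quadrics}, and $\Lambda$ is the pencil spanned by $H_0$ and $H_\infty$.

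Both $H_\infty(a_i)$ and $H_\infty(b_i)$ have sign $(-1)^{m-i}$. So $H_\infty$ has one simple root $p_i\in(b_i,a_{i+1})$ for each $i<m$, and $H_\infty'(p_i)$ has sign $(-1)^{m-i-1}$. At $j=\sqrt{p_i}$ we have $q(j+\frac12)=q(j-\frac12)$. Hence $H_0(p_i)=2q(j-\frac12)$, which has sign $(-1)^{m-i}$. It follows that $\Lambda$ has no base point, and that
\[
\psi(y):=-\frac{H_0(y)}{H_\infty(y)}=\frac{m-1}{m}\,y+\text{const}+\sum_{i=1}^{m-1}\frac{r_i}{y-p_i}\qquad\text{with all }r_i>0 .
\]
The members of $\Lambda$ are the fibers of $\psi$.

The derivative $\psi'$ tends to $-\infty$ at each $p_i$. It is positive somewhere in each $(a_i,b_i)$, because $\psi(a_i)=\psi(b_i)=\xi_i^2$. The $p_i$ cut $\mathbb R$ into $m-2$ bounded intervals and two unbounded ones. So $\psi'$ has at least two zeros in each bounded interval and at least one in each unbounded interval. This accounts for all $2m-2$ critical points of $\psi$, which are therefore real and simple. By Rolle's theorem, the one below $p_1$ lies in $(a_1,b_1)$. In particular, $0$ is not a critical point.

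Suppose that $H_\tau$ has a multiple root. Then this root is double and nonzero, and $\tau$ is real and finite. On each bounded interval $\psi$ runs from $+\infty$ to $-\infty$, so $H_\tau$ has an odd number of roots there, counted with multiplicity. After one root is set aside in each bounded interval, only two roots remain. The double root requires both of them in its own interval. So there is no other multiple root and no root at $0$. Finally, the only member vanishing at $\infty$ is $H_\infty$, whose roots are simple and nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Let $u\in D$. Near $u$, the map $\pi$ is analytically a product of maps, one for each distinct root $y_0$ of $\pi(u)$. By Lemma \ref{lem:pencil}, each factor is a local isomorphism except in two cases:
\begin{itemize}
\item $y_0$ is a simple root at $0$ or $\infty$;
\item $y_0$ is a double root, and $u$ vanishes at both square roots of $y_0$.
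\end{itemize}
By the same lemma, at most one factor is exceptional. If there is one, the image of $d\pi$ is the hyperplane of polynomials vanishing at $y_0$. Since $\Lambda$ has no base point, $\pi$ is transverse to $\Lambda$.

Thus $D$ is a smooth complete intersection of $m-1$ quadrics in $\PP^m$. It is connected, and adjunction gives $2g(D)-2=2^{m-1}(m-3)$.

If a block component of $v$ vanished, then $\pi(u)$ would have multiple roots at both $a_i$ and $b_i$, which Lemma \ref{lem:pencil} excludes. So $v$ determines $V$, and $S\to D$ is bijective. Since $S$ is a reduced projective curve and $D$ is smooth, this map is an isomorphism.
\end{proof}

\section{The length of the switching algorithm}\label{sec:length}

\subsection{Words, walks and Phase 2}

We recall what we need from \cite[Sections 2, 4 and 5]{GLP}. Words are in the letters $1'<1<2'<2<\cdots$, and we call $\{i',i\}$ the $i$-th \emph{family}. The leftmost letter of each family may be read as primed or as unprimed. \emph{Standardization order} breaks ties from right to left among primed letters and from left to right among unprimed ones.

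A word in the first two families has a walk starting at the origin. The letter $1'$ steps east and $2$ steps north. From a point on an axis, $1$ steps east and $2'$ steps north. From any other point, $1$ steps south and $2'$ steps west. The word is \emph{ballot} if its walk ends on the $x$-axis. The \emph{critical substrings} are the following.
\begin{center}
\begin{tabular}{c|c|c|c}
Type & Substring & Starting point $(x,y)$ & Replacement\\\hline
1F & $1(1')^*2'$ & $y=0$, or $y=1$ and $x\ge1$ & $2'(1')^*2$\\
2F & $1(2)^*1'$ & $x=0$, or $x=1$ and $y\ge1$ & $2'(2)^*1$\\
3F & $1$ & $y=0$ & $2$\\
4F & $1'$ & $x=0$ & $2'$\\
5F & $1$ or $2'$ & $x=1$ and $y\ge1$ & undefined
\end{tabular}
\end{center}
The operator $F_1$ replaces the \emph{final} critical substring, the one that ends furthest to the right. The operator $F_i$ acts in the same way on the subword formed by families $i$ and $i+1$.

Let $\ell=\ell(\beta)$, and set $\beta_{\ell+1}=0$. Phase 1 of the switching algorithm makes two switches for each index $i<s$. If $s=\ell+1$, the algorithm then stops. Otherwise, let $w_s$ be the reading word at the end of Phase 1, with $\boxtimes$ read as $s'$. Put $w_{i+1}=F_i(w_i)$ for $s\le i\le\ell$. The following facts are established in \cite[Lemmas 5.33 and 5.34 and the proof of Theorem 5.35]{GLP}.
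\begin{itemize}
\item[(P1)] In $w_s$, the letter $\boxtimes$ is the first of its family in standardization order.
\item[(P2)] The subword of $w_i$ formed by families $i$ and $i+1$ is ballot.
\item[(P3)] While $\boxtimes$ is read as a member of family $i$, the word remains $w_i$. Each switch moves $\boxtimes$ to the next letter in standardization order. This continues until $\boxtimes$ reaches the first letter (types 1F, 3F) or the last letter (types 2F, 4F) of the final critical substring.
\item[(P4)] In types 1F and 2F, one more switch then takes $\boxtimes$ to the other end of that substring. In types 3F and 4F there is no such switch. Reading $\boxtimes$ as a member of family $i+1$ now gives $w_{i+1}$.
\end{itemize}
When the other end in (P4) is the leftmost letter of its family, the algorithm may list that move as an inverse hop rather than a hop. It is a single switch in either case.

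\subsection{A statistic that decreases by one}

\begin{definition}
The \newword{depth} of $\boxtimes$ is the number of letters of its current family that follow it in standardization order.
\end{definition}

\begin{lemma}\label{lem:depth}
The passage from $w_i$ to $w_{i+1}$ in (P4) lowers the depth by $1$ in types 1F and 2F, and preserves it in types 3F and 4F.
\end{lemma}

\begin{proof}
Take $i=1$ and ignore the other families. Write the word as $p\,u\,q$, where $u$ is the final critical substring, and let $(x,y)$ be the endpoint of the walk of $pu$. From the table, $x\ge1$. Moreover, $y=1$ in type 1F, $y=0$ in type 3F, $x=2$ in type 2F, and $x=1$ in type 4F.

We claim that no $1$ or $2'$ in $q$ starts on an axis. The walk of $q$ cannot reach the $y$-axis, since the step onto it would be a later critical substring of type 5F. A $1$ starting on the $x$-axis would be a later one of type 3F. Now suppose that a $2'$ starts on the $x$-axis, and consider the maximal run of letters $1'$ just before it. Either this run follows a $1$ that ends on the $x$-axis, or it begins the word and its first letter may be read as $1$. In both cases the $2'$ ends a later critical substring of type 1F. This proves the claim.

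So within $q$, each $1$ steps south, each $2$ steps north, and primed letters step horizontally. Let $q_1$ and $q_2$ count the unprimed letters $1$ and $2$ in $q$. By (P2),
\[
q_1-q_2=y .
\]

In types 1F and 3F, $\boxtimes$ starts as the $1$ in $u$, with depth $q_1$. It ends as the $2$ in the replacement, with depth $q_2$. The depth drops by $y$, as required.

In types 2F and 4F, let $n_1$ and $n_2$ count the letters of the two families in $pu$, so that $n_1-n_2=x-y$. Here $\boxtimes$ starts as the $1'$ at the end of $u$, with depth $n_1-1+q_1$. It ends as the $2'$ at the start of the replacement, with depth $n_2+q_2$. The depth drops by $(x-y)-1+y=x-1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}]
By (P3), (P4) and Lemma \ref{lem:depth}, each switch of Phase 2 lowers the depth by exactly one, and nothing else changes it. The depth starts at $\beta_s$ by (P1). It ends at $0$, since $\boxtimes$ is then the only letter of family $\ell+1$. So Phase 2 makes $\beta_s$ switches, which is also true when $s=\ell+1$. The total is $2(s-1)+\beta_s$.

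By \cite[Lemma 4.1 and Theorems 4.2 and 5.19]{GLP}, promotion of the rectified tableau takes $\boxtimes$ from the square $(1,1)$ to the end of row $s$, which is the square $(s,s+\beta_s)$. That path has $(s-1)+(s+\beta_s-1)$ slides, the same number.
\end{proof}

\section{Open questions}\label{sec:questions}

Theorem \ref{thm:main} and \cite[Theorem 1.1]{GLP} count the complex and the real components of every type B Schubert curve. We know how the real components lie in the complex ones when $S$ is connected, and when its components are rational. We have not determined this in the remaining case.

\begin{question}
Suppose that $S(\lambda_\bullet)$ is disconnected and its components have positive genus. Which orbits of $\omega$ lie on the same component? For $r=3$, does each component have the same real monodromy as $S(\lambda^\flat_\bullet)$, up to conjugacy?
\end{question}

For osculating flags, Theorem \ref{thm:main} concerns connected components only. It does not exclude singularities at non-real points, or connected components that are reducible.

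\end{document}
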